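\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of the existence theorems\\ for Type I polyadic constacyclic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Dinh, Fan and Ling determined when Type I $m$-adic constacyclic codes exist and which multipliers give them. We give a short proof of both theorems in full. We show directly that a multiplier gives an $m$-adic splitting if and only if $m$ divides one ordinary multiplicative order. Every case of the two theorems is then read off from the formula for that order. No quotient groups or structure theorems for unit groups are needed. The proof uses only the binomial theorem, the Chinese remainder theorem and counting.
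\end{abstract}

\section{The theorems}

Let $q$ be a prime power, let $n\ge1$ be coprime to $q$, and let $\lambda\in\F_q^*$ have order $r$, so that $r\mid q-1$. If $\omega$ is a primitive $rn$-th root of unity with $\omega^n=\lambda$, then the roots of $T^n-\lambda$ are the $\omega^x$ with $x$ in
\[
X=\{x\in\Z_{rn}: x\equiv1 \pmod r\}.
\]
Call an integer $s$ \emph{admissible} if $\gcd(s,rn)=1$ and $s\equiv1\pmod r$. A \emph{Type I $m$-adic splitting with multiplier $s$} is a partition of $X$ into sets $X_j$, $j\in\Z_m$, with $qX_j=X_j$ and $sX_j=X_{j+1}$. The ideals of $\F_q[T]/(T^n-\lambda)$ with check polynomials $\prod_{x\in X_j}(T-\omega^x)$ are then called \emph{Type I $m$-adic $(q,n,r)$-constacyclic codes}. Thus these codes exist exactly when there is such a splitting for some admissible $s$.

Write $\nu_p$ for the $p$-adic valuation, with $\nu_p(0)=+\infty$, and $\ord_d(u)$ for the multiplicative order of $u$ modulo $d$. The following are the main results of Chen, Dinh, Fan and Ling \cite[Theorems 2.2 and 2.3]{CDFL}. Our convention for $\nu_p(0)$ replaces their absolute value signs.

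\begin{theorem}\label{exist}
There is a unique positive integer $M$ such that Type I $m$-adic $(q,n,r)$-constacyclic codes exist if and only if $m\mid M$. If the prime $p$ does not divide $\gcd(r,n)$, then $\nu_p(M)=0$. Otherwise $\nu_p(M)$ equals
\begin{itemize}
\item[\rm(i)] $\min\{\nu_p(q-1)-\nu_p(r),\,\nu_p(n)\}$, if $p$ is odd or $\nu_p(r)\ge2$;
\item[\rm(ii.1)] $\max\{\min\{\nu_2(q-1)-2,\,\nu_2(n)-1\},\,1\}$, if $p=2$, $\nu_2(r)=1$ and $q\equiv1\pmod4$;
\item[\rm(ii.2)] $\min\{\nu_2(q+1)-1,\,\nu_2(n)-1\}$, if $p=2$, $\nu_2(r)=1$ and $q\equiv3\pmod4$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{mult}
Let $s$ be admissible. There is a unique positive integer $M_s$ such that a Type I $m$-adic splitting with multiplier $s$ exists if and only if $m\mid M_s$. If the prime $p$ does not divide $\gcd(r,n)$, then $\nu_p(M_s)=0$. Otherwise put
\[
a_p=\min\{\nu_p(q-1),\,\nu_p(rn)\},\qquad b=\min\{\nu_2(q+1)+1,\,\nu_2(rn)\}.
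\]
Then $\nu_p(M_s)$ equals
\begin{itemize}
\item[\rm(i)] $\max\{a_p-\nu_p(s-1),\,0\}$, if $p$ is odd, or if $p=2$ and $q\equiv s\equiv1\pmod 4$;
\item[\rm(ii)] $\max\{b-\nu_2(s-1),\,0\}$, if $p=2$ and $q\equiv3$, $s\equiv1\pmod4$;
\item[\rm(iii)] $\max\{a_2-\nu_2(s+1),\,1\}$, if $p=2$ and $q\equiv1$, $s\equiv3\pmod4$;
\item[\rm(iv)] $\max\{b-\min\{\nu_2(s+1),\nu_2(q+1)\},\,0\}$, if $p=2$ and $q\equiv s\equiv3\pmod4$, except that it is $0$ when $\nu_2(s+1)=\nu_2(q+1)$.
\end{itemize}
\end{theorem}

\section{Previous proofs and what is new}

Blackford \cite{B08,B13} treated the case $m=2$, with a correction by Chen and Dinh \cite{CD}. The case $m=3$ of Theorem~\ref{exist} is attributed in \cite{CDFL} to a 2010 thesis of C.~Liu. For $m=2$, Fan and Zhang \cite{FZ} later sketched a quick proof that existence is equivalent to a certain quotient group having even order.

The only proof of the full theorems that I know is the original one. It decomposes $X$ as a product and applies four lemmas on orbits \cite[Lemmas 3.1--3.3 and 4.1]{CDFL}. This expresses $M_s$ as the order of $s$ in a product of quotient groups. Using the structure of $\Z_{p^a}^*$, it then determines $\Z_{2^a}^*/\langle q\rangle$ in two cases, and the order of an element of that group in four cases \cite[Lemmas 3.5 and 3.6]{CDFL}.

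We replace all of this by a direct proof of the following criterion. Call $(q,n,r)$ \emph{twisted} if $r$ and $n$ are even and $q\equiv3\pmod4$, and \emph{plain} otherwise. Put
\[
N=\prod_{p\mid r}p^{\nu_p(rn)}.
\]

\begin{theorem}\label{main}
Let $s$ be admissible. In the plain case put $D=\gcd(N,q-1)$ and $t=s$. In the twisted case put $D=\gcd(N,q^2-1)$, and let $t$ be whichever of $s$ and $qs$ is $1$ modulo $4$. Then a Type I $m$-adic splitting with multiplier $s$ exists if and only if
\[
m\mid \ord_D(t).
\]
\end{theorem}

What is new is this form of the result and the proof through it. There are two simplifications. In the plain case we work modulo $D$, where $q$ acts trivially, so there is no quotient by $\langle q\rangle$ to analyse. In the twisted case we show that the splittings are in bijection with those of the plain triple $(q^2,n/2,2r)$, so this case needs no theory of its own.

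Several ingredients are known. The lemma below is the classical ``lifting the exponent'' computation, and we include its proof. That the powers of $q$ fill an arithmetic progression is a form of the Hull--Dobell theorem \cite{HD}. Zhu, Zhou, Liu and Wu \cite{ZZLW} study this phenomenon for cyclotomic cosets, together with the familiar passage from $q$ to $q^2$. From \cite{CDFL} we keep the devices of numbering cycles, testing at a point divisible by $rn/N$, and multiplying $s$ by $q$. No result from these papers is assumed.

\section{Proof of Theorem \ref{main}}

\begin{lemma}
Let $p$ be a prime, $u\equiv1\pmod p$ and $a\ge1$. Then $\ord_{p^a}(u)=p^h$, where
\begin{align}
h&=\max\{a-\nu_2(u+1),\,1\} &&\text{if $p=2$, $a\ge2$ and $u\equiv3\pmod4$,}\label{minus}\\
h&=\max\{a-\nu_p(u-1),\,0\} &&\text{otherwise.}\label{plus}
\end{align}
\end{lemma}

\begin{proof}
The cases $p^a=2$ and $u=1$ are trivial. Write $u=1+z$. If $p$ is odd or $4\mid z$, the binomial theorem gives $u^p-1\equiv pz\pmod{p^2z}$, so $\nu_p(u^p-1)=\nu_p(u-1)+1$. Iterating gives $\nu_p(u^{p^i}-1)=\nu_p(u-1)+i$, which proves \eqref{plus}. In case \eqref{minus} the order of $u$ is even, as one sees modulo $4$, so it is twice the order of $u^2$. Now apply \eqref{plus} to $u^2$, using $\nu_2(u^2-1)=\nu_2(u+1)+1$.
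\end{proof}

If every prime factor of $d$ divides $u-1$, then $\ord_d(u)$ is the product of these pairwise coprime orders $p^h$, taken over $p\mid d$ with $a=\nu_p(d)$.

Give the elements of $X_j$ the colour $j$. A splitting is then the same thing as a map $c:X\to\Z_m$ with
\begin{equation}\label{colour}
c(qx)=c(x),\qquad c(sx)=c(x)+1\qquad(x\in X).
\end{equation}

\paragraph{The plain case.}
Let $k=\ord_D(s)$, and suppose first that $m\mid k$. Multiplication by $s$ permutes the units modulo $D$ in cycles of length $k$. Colour each cycle consecutively $0,1,2,\dots$ modulo $m$. Every $x\in X$ reduces to a unit modulo $D$, because every prime factor of $D$ divides $r$. Give $x$ the colour of that unit. Since $q\equiv1\pmod D$, this colouring satisfies \eqref{colour}.

Conversely, let $c$ satisfy \eqref{colour}. Apply the lemma to $q$ modulo $N$. Case \eqref{minus} does not occur: if $q\equiv3\pmod4$ then $4\nmid r$, so $4\mid N$ would make the triple twisted. Hence \eqref{plus} gives $\ord_N(q)=N/D$. The powers of $q$ therefore fill all $N/D$ residues modulo $N$ that are $1$ modulo $D$. In particular,
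\[
s^k\equiv q^j\pmod N\qquad\text{for some } j\ge0.
\]
As $rn/N$ is coprime to $r$, some $x\in X$ is divisible by $rn/N$. For this $x$ we have $s^kx=q^jx$ in $\Z_{rn}$. Taking colours gives $c(x)+k=c(x)$, so $m\mid k$.

\paragraph{The twisted case.}
Here $\nu_2(r)=1$ and $4\mid rn$. So
\[
X'=\{x\in X:x\equiv1\pmod4\}=\{x\in\Z_{rn}:x\equiv1\pmod{2r}\}
\]
is the set attached to the triple $(q^2,n/2,2r)$. This triple is plain, it has the same $N$, and $t$ is admissible for it.

Multiplication by $q$ swaps $X'$ and $X\setminus X'$. Hence each $q^2$-invariant map $c:X'\to\Z_m$ extends uniquely to a $q$-invariant map on $X$, by putting $c(x)=c(qx)$ for $x\notin X'$. For a $q$-invariant map we have $c(sx)=c(tx)$, and the equation $c(tx)=c(x)+1$ holds at $x$ if and only if it holds at $qx$. Restriction to $X'$ is therefore a bijection
\begin{equation}\label{fold}
\left\{\begin{array}{c}\text{$m$-adic splittings for $(q,n,r)$}\\ \text{with multiplier $s$}\end{array}\right\}
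\longrightarrow
\left\{\begin{array}{c}\text{$m$-adic splittings for $(q^2,n/2,2r)$}\\ \text{with multiplier $t$}\end{array}\right\}.
\end{equation}
The plain case, applied to the right-hand side, finishes the proof.\qed

\section{Reading off the two theorems}

Uniqueness is clear in both theorems, since a positive integer is determined by its divisors.

\begin{proof}[Proof of Theorem \ref{mult}]
By Theorem~\ref{main}, $M_s=\ord_D(t)$. So $\nu_p(M_s)=0$ for $p\nmid r$. For $p\mid r$, $\nu_p(M_s)$ is the number $h$ of the lemma with $u=t$ and $a=\nu_p(D)$. If $p\nmid n$ this is $0$, since then $p^a\mid r$ and $r\mid t-1$. Now let $p\mid\gcd(r,n)$.

If $p$ is odd, then $p\nmid q+1$, so $a=a_p$ and $t\equiv s\pmod{p^a}$. Thus \eqref{plus} gives (i).

If $p=2$ and $q\equiv1\pmod4$, then $a=a_2\ge2$ and $t=s$. Thus \eqref{plus} gives (i) and \eqref{minus} gives (iii).

If $p=2$ and $q\equiv3\pmod4$, then $a=b$, and \eqref{plus} gives $h=\max\{b-\nu_2(t-1),0\}$. For $t=s$ this is (ii). For $t=qs$, write
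\[
t-1=q(s+1)-(q+1).
\]
Its valuation is $\min\{\nu_2(s+1),\nu_2(q+1)\}$ if these two numbers differ, and is at least $\nu_2(q+1)+1\ge b$ if they are equal. This is (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Suppose first that the triple is plain, so that $\nu_p(D)=a_p=\min\{\nu_p(q-1),\nu_p(rn)\}$ for all $p\mid r$. By the Chinese remainder theorem there is an admissible $s_0$ with
\[
s_0\equiv1+p^{\nu_p(r)}\pmod{p^{\nu_p(rn)}}\quad\text{for all }p\mid r,\qquad s_0\equiv1\pmod{rn/N}.
\]
We check that $s_0$ maximises $\nu_p(M_s)$ for each $p\mid r$. Then $M_s\mid M_{s_0}$ for all admissible $s$, and so $M=M_{s_0}$.

Unless $p=2$, $\nu_2(r)=1$ and $n$ is even, formula \eqref{plus} applies to every admissible $s$. Since $\nu_p(s-1)\ge\nu_p(r)$, the maximum is attained at $s_0$ and equals
\begin{equation}\label{max}
a_p-\nu_p(r)=\min\{\nu_p(q-1)-\nu_p(r),\,\nu_p(n)\}.
\end{equation}
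This gives (i), and gives $0$ when $p\nmid n$. If $p=2$, $\nu_2(r)=1$ and $n$ is even, then $q\equiv1\pmod4$ and $a_2\ge2$. Whichever of \eqref{minus} and \eqref{plus} applies, the valuation subtracted is at least $2$. So the maximum is $\max\{a_2-2,1\}$, attained at $s_0\equiv3\pmod{2^{a_2}}$. This is (ii.1).

Now suppose that the triple is twisted. Every $t$ admissible for $(q^2,n/2,2r)$ occurs in \eqref{fold}, namely for $s=t$. So the two triples admit the same values of $m$. As $4\mid 2r$, formula \eqref{max} applies to the new triple at every $p\mid r$, and gives
\[
\nu_p(M)=\min\{\nu_p(q^2-1)-\nu_p(2r),\,\nu_p(n/2)\}.
\]
For odd $p$ this is (i), or $0$ when $p\nmid n$. For $p=2$ it is (ii.2).
\end{proof}

\paragraph{Example.}
The proof constructs the splittings. The triple $(7,8,2)$ is twisted, with $D=16$ and $X'=\{1,5,9,13\}$. The multiplier $s=5$ acts on $X'$ as the cycle $1\to5\to9\to13\to1$. Giving $7x$ the colour of $x$ yields the $4$-adic splitting
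\[
\{1,7\},\quad\{5,3\},\quad\{9,15\},\quad\{13,11\},
\]
in agreement with $M=4$. For $s=-1$ we have $t=-7$, so $M_{-1}=\ord_{16}(-7)=2$.

\end{document}
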